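\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\On}{\mathsf{On}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\up}{{\uparrow}}

\begin{document}

\title{Omega sequences in the transfinite Japaridze algebra:\\ a direct proof of the global characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Each worm of the transfinite provability logic $\glp$ has, for every ordinal $\xi$, a rank in the $\xi$-consistency ordering. Fern\'andez-Duque and Joosten proved that these ranks arise from the first one by transfinitely iterating the end-logarithm. We give a short proof of their theorem by checking that the ranks obey the recursion for the iterates. The proof needs no normal forms for worms, no calculus of order types, and no hyperexponentials or Veblen functions. The local characterization of the ranks follows as a corollary.
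\end{abstract}

\section{Introduction}

This paper concerns the logic $\glp$, which has a consistency operator $\dia\xi$ for every ordinal $\xi$, and its \emph{worms}, the formulas $\dia{\xi_1}\ldots\dia{\xi_n}\top$. Write $B<_\xi A$ when $\glp$ proves $A\to\dia\xi B$. This relation is well-founded on the class of all worms, so each worm $A$ has a $<_\xi$-rank $\Omega_\xi(A)$. We write $o(A)$ for $\Omega_0(A)$.

The main theorem of Fern\'andez-Duque and Joosten \cite[Theorem 9.1]{FJ12} determines the \emph{omega sequence} $\vec\Omega(A)=\langle\Omega_\xi(A)\rangle_{\xi\in\On}$. It says that
\[
\Omega_\xi(A)=\ell^\xi o(A)
\]
for all $A$ and $\xi$, where the \emph{hyperlogarithm} $\ell^\xi$ is the $\xi$-th iterate of the function $\ell$ that sends $\delta+\omega^\rho$ to $\rho$.

Our goal is to prove this without computing $o(A)$. Since worms are order-isomorphic to the ordinals, the assignment $o(A)\mapsto\Omega_\xi(A)$ is an ordinal function $L^\xi$. On worms, it amounts to keeping the longest prefix whose entries are at least $\xi$ and subtracting $\xi$ from each of them. The law $L^{\xi+\zeta}=L^\zeta L^\xi$ is then a triviality about strings. It remains to identify $L^1$ and to check one equation at limit exponents, and a single modal lemma does both.

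\subsection{Background}

The ordering of worms goes back to Ignatiev \cite{Ign93} for finite modalities and to Beklemishev \cite{Bek05} for transfinite ones. Omega sequences underlie the Kripke models of \cite{FJ13m}, which in turn describe the conservativity spectra of theories \cite{Bek22}.

The proof in \cite{FJ12} starts from a calculus that evaluates $o$ on worms in normal form by means of hyperexponentials $e^\xi$, a refinement of the Veblen functions. With this calculus and a study of partial sums of Cantor normal forms, it relates successor and limit coordinates to the preceding ones. It then uses two results of \cite{FJ13h}: that $\ell^\xi$ is a left adjoint of $e^\xi$, and a criterion for passing from local equations to global ones. The journal version \cite{FJ14} removes the normal forms for worms, but still develops the calculus for $o$ and relies on the theory in \cite{FJ13h}. We use none of these ingredients.

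What we do take from earlier work are the operations of head, remainder and shift, and the way irreflexivity is used to compare heads. Lemma \ref{key} is a variant of the reduction lemma \cite[Lemma 5.4]{FJ12} and of the comparison of worms by heads and remainders in \cite{FJ14}. Lemma \ref{rank} is \cite[Lemma 6.2]{FJ12} combined with a shift. Both are proved below. The new part is the direct verification in Sections \ref{sec:omega} and \ref{sec:global}.

\subsection{The logic $\glp$ and its worms}

The logic $\glp$ has a normal modality $[\xi]$ for each ordinal $\xi$, with dual $\dia\xi$. Its further axioms are $[\xi]([\xi]\phi\to\phi)\to[\xi]\phi$ and, for $\eta<\xi$,
\[
[\eta]\phi\to[\xi]\phi,\qquad \dia\eta\phi\to[\xi]\dia\eta\phi .
\]
We write $\phi\vdash\psi$ if $\glp$ proves $\phi\to\psi$, and $\phi\equiv\psi$ for provable equivalence. As usual, L\"ob's axiom yields $\dia\xi\dia\xi\phi\vdash\dia\xi\phi$.

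We identify a worm with its string of ordinals, so that $\top$ is the empty string. The class of all worms is $S$, and $S_\xi$ consists of those with all entries at least $\xi$. By $B\leq_\xi A$ we mean that $B<_\xi A$ or $B\equiv A$, and we omit the subscript $0$. Each $<_\xi$ is transitive, respects $\equiv$, and is contained in $<_\eta$ for $\eta\leq\xi$.

\begin{defi}[Head and remainder]
The \emph{head} $h_\xi A$ is the longest prefix of $A$ that lies in $S_\xi$. The \emph{remainder} $r_\xi A$ is the rest of $A$.
\end{defi}

\begin{lemma}\label{basic}
Let $A,B$ be worms and $\phi$ a formula.
\begin{enumerate}
\item $\dia\xi(\phi\wedge r_\xi A)\equiv\dia\xi\phi\wedge r_\xi A$, and $A\equiv h_\xi A\wedge r_\xi A$.
\item If $h_\xi A\equiv h_\xi B$, then $B\wedge r_\xi A\vdash A$. If $h_\xi A<_\xi h_\xi B$, then $B\wedge r_\xi A\vdash\dia\xi A$.
\end{enumerate}
\end{lemma}

\begin{proof}
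For $\eta<\xi$ we have $\dia\eta\psi\vdash[\xi]\dia\eta\psi$ and $\dia\xi\dia\eta\psi\vdash\dia\eta\dia\eta\psi\vdash\dia\eta\psi$. Hence $\dia\xi(\phi\wedge\dia\eta\psi)\equiv\dia\xi\phi\wedge\dia\eta\psi$. As $r_\xi A$ is empty or begins with an entry below $\xi$, this gives the first equivalence. Applying it once for each entry of the head gives the second. Item 2 follows from Item 1, since $B\vdash h_\xi B$.
\end{proof}

The following fact is presupposed by the definition of $o$.

\begin{theorem}[\cite{Bek05,BFJ14}]\label{wo}
Modulo $\equiv$, the relation $<$ is a strict well-order on $S$, and its rank function $o$ is an isomorphism onto the ordinals.
\end{theorem}

So as not to depend on the computation of order types in \cite{Bek05}, we include a short proof in Section \ref{sec:wo}. The only outside result that this paper relies on is then the arithmetical soundness of $\glp$ with finite modalities.

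\subsection{Plan of the paper}

Section \ref{sec:log} defines the hyperlogarithms. Section \ref{sec:orders} expresses $\Omega_\xi$ as an operation on strings, and Section \ref{sec:omega} treats successor and limit coordinates. The main theorem is proved in Section \ref{sec:global}, where we also discuss the description of hyperlogarithms by maximality. The last two sections derive the local characterization and prove Theorem \ref{wo}.

\section{Hyperlogarithms}\label{sec:log}

In this section we fix the ordinal functions that occur in the main theorem. For $\xi\leq\zeta$, we denote by $-\xi+\zeta$ the unique $\eta$ with $\xi+\eta=\zeta$. The \emph{end-logarithm} is given by $\ell0=0$ and $\ell(\delta+\omega^\rho)=\rho$. Juxtaposition of functions denotes composition.

\begin{defi}[Hyperlogarithms]\label{log}
The functions $\ell^\xi\colon\On\to\On$ are given by the following clauses, where $\rho>0$ in the last two:
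\begin{enumerate}
\item $\ell^0\alpha=\alpha$;
\item $\ell^1=\ell$;
\item $\ell^{\omega^\rho+\xi}=\ell^\xi\ell^{\omega^\rho}$ if $0<\xi<\omega^\rho+\xi$;
\item $\ell^{\omega^\rho}\alpha=\ell^{\omega^\rho}\ell^\eta\alpha$ if $\eta<\omega^\rho$ and $\ell^\eta\alpha<\alpha$;
\item $\ell^{\omega^\rho}\alpha=\sup_{\beta<\alpha}(\ell^{\omega^\rho}\beta+1)$ if $\ell^\eta\alpha=\alpha$ for all $\eta<\omega^\rho$.
\end{enumerate}
\end{defi}

This is the recursion for the \emph{cohyperation} of $\ell$ from \cite{FJ13h}; see \cite[Lemma 8.7]{FJ12} and \cite{BJ18}. We need not assume that the clauses have a unique solution, as our proof will show this. The relation with the description by maximality in \cite[Definition 8.6]{FJ12} is also proved from scratch, in Subsection \ref{sec:max}.

\begin{defi}[Exact sequence]
A function $f\colon\On\to\On$ is \emph{$\ell$-exact} if $f(\xi+\zeta)=\ell^\zeta f(\xi)$ for all $\xi,\zeta$.
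\end{defi}

\section{Well-founded orders on worms}\label{sec:orders}

In this section we reduce the ranks
\[
\Omega_\xi(A)=\sup\{\Omega_\xi(B)+1: B\in S,\ B<_\xi A\}
\]
to $o$. Since $<_\xi$ is contained in $<$, they are well defined and $\Omega_\xi(A)\leq o(A)$. If $A\vdash B$, then every $<_\xi$-predecessor of $B$ is one of $A$, so $\Omega_\xi(B)\leq\Omega_\xi(A)$. In particular, $\Omega_\xi$ respects $\equiv$.

\begin{defi}[Shift and projection]
The formula $\xi\up\phi$ results from $\phi$ by replacing each modality $\eta$ by $\xi+\eta$. For a worm $A$, the \emph{projection} $\pi_\xi A$ is the unique worm with $\xi\up\pi_\xi A=h_\xi A$.
\end{defi}

As $\eta\mapsto\xi+\eta$ is strictly increasing, shifting sends derivations to derivations. Thus
\begin{equation}\label{shift}
B<A\ \Rightarrow\ \xi\up B<_\xi\xi\up A,\qquad B\equiv A\ \Rightarrow\ \xi\up B\equiv\xi\up A .
\end{equation}
Moreover, we have the identities of strings
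\begin{equation}\label{proj}
\pi_\xi(\xi\up A)=A,\qquad \pi_{\xi+\zeta}A=\pi_\zeta\pi_\xi A .
\end{equation}
The second holds because an entry is at least $\xi+\zeta$ exactly when it has the form $\xi+\eta$ with $\eta\geq\zeta$.

All upper bounds on ranks will come from the next lemma.

\begin{lemma}\label{key}
If $A\vdash\dia0(B\wedge r_\xi A)$, then $\pi_\xi B<\pi_\xi A$.
\end{lemma}

\begin{proof}
Otherwise $\pi_\xi A\leq\pi_\xi B$ by linearity, so $h_\xi A\leq_\xi h_\xi B$ by \eqref{shift}. By Lemma \ref{basic}.2, either $B\wedge r_\xi A\vdash A$ or $B\wedge r_\xi A\vdash\dia\xi A$. In both cases $A\vdash\dia0A$, which contradicts irreflexivity.
\end{proof}

\begin{lemma}\label{rank}
$\Omega_\xi(A)=o(\pi_\xi A)$.
\end{lemma}

\begin{proof}
If $B<_\xi A$, then $A\vdash\dia\xi B\wedge r_\xi A\vdash\dia0(B\wedge r_\xi A)$, so $\pi_\xi B<\pi_\xi A$ by Lemma \ref{key}. Conversely, if $C<\pi_\xi A$, then $B=\xi\up C$ satisfies $\pi_\xi B=C$ and $A\vdash h_\xi A\vdash\dia\xi B$. Therefore
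\begin{equation}\label{onto}
\{o(\pi_\xi B):B<_\xi A\}=[0,o(\pi_\xi A)),
\end{equation}
and the lemma follows by induction on $<_\xi$.
\end{proof}

\section{Omega sequences}\label{sec:omega}

In this section we regard the ranks as ordinal functions. By Theorem \ref{wo}, we may define $L^\xi\colon\On\to\On$ by
\[
L^\xi o(A)=\Omega_\xi(A)=o(\pi_\xi A).
\]

\begin{lemma}\label{L}
\leavevmode
\begin{enumerate}
\item $L^0$ is the identity, $L^\xi\alpha\leq\alpha$, and $L^{\xi+\zeta}=L^\zeta L^\xi$.
\item $[0,L^\xi\alpha)\subseteq\{L^\xi\beta:\beta<\alpha\}$, with equality if $\alpha=o(A)$ for some $A\in S_\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 follows from $\Omega_\xi(A)\leq o(A)$ and \eqref{proj}. The inclusion in Item 2 follows from \eqref{onto}. If $A\in S_\xi$, then $r_\xi A=\top$, so Lemma \ref{key} applies to every $B<A$ and gives the reverse inclusion.
\end{proof}

\subsection{Successor coordinates}

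Since $L^{\xi+1}=L^1L^\xi$, we only have to identify $L^1$. The idea is that $\ell\alpha$ can be read off from the values that $\ell$ takes just below $\alpha$, and that the same is true of $L^1$.

\begin{lemma}\label{succ}
$L^1=\ell$.
\end{lemma}

\begin{proof}
We prove $L^1\alpha=\ell\alpha$ by induction on $\alpha$. Both sides vanish at $0$, so let $\alpha=\delta+\omega^\rho=o(A)$.

There is a worm $R<A$ with $\dia0R\vdash r_1A$. Indeed, either $r_1A=\dia0R$ for some $R$, or $r_1A=\top$ and any $R<A$ will do. Choose $C$ with $o(C)=\max\{\delta,o(R)\}$. Then $C<A$, and we consider the open interval $I=(o(C),\alpha)$.

As $\delta\leq o(C)<\alpha$, we have $o(C)+\omega^\rho=\alpha$. So $I$ consists of the ordinals $o(C)+\gamma$ with $0<\gamma<\omega^\rho$, and \emph{the values of $\ell$ on $I$ are exactly the ordinals below $\rho$}.

We claim that \emph{the values of $L^1$ on $I$ are exactly the ordinals below $L^1\alpha$}. If $C<D<A$, then $D\vdash\dia0R\vdash r_1A$, so $\pi_1D<\pi_1A$ by Lemma \ref{key}. Conversely, given $B<\pi_1A$, let $D$ be the string $(1\up B)\,0\,C$. Then $\pi_1D=B$ and $C<D$. Also $D<A$, because
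\[
A\ \vdash\ h_1A\wedge\dia0C\ \vdash\ \dia1(1\up B)\wedge\dia0C\ \equiv\ \dia1D .
\]
This proves the claim. By the induction hypothesis, $L^1$ and $\ell$ agree on $I$. Hence $L^1\alpha=\rho=\ell\alpha$.
\end{proof}

\subsection{Limit coordinates}

At limits we use only that a worm has finitely many entries.

\begin{lemma}\label{lim}
Let $\lambda$ be a limit ordinal, and suppose that $L^\eta\alpha=\alpha$ for all $\eta<\lambda$. Then $\alpha=o(H)$ for some $H\in S_\lambda$, and $L^\lambda\alpha=\sup_{\beta<\alpha}(L^\lambda\beta+1)$.
\end{lemma}

\begin{proof}
Let $\alpha=o(A)$ and $H=h_\lambda A$. Take $\eta<\lambda$ above all entries of $A$ that are below $\lambda$. Then $h_\eta A=H=h_\eta H$. By Lemma \ref{rank} and $A\vdash H$,
\[
\alpha=\Omega_\eta(A)=\Omega_\eta(H)\leq o(H)\leq o(A)=\alpha .
\]
So $\alpha=o(H)$, and the equation follows from Lemma \ref{L}.2.
\end{proof}

\section{A global characterization}\label{sec:global}

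We can now prove the main theorem.

\begin{theorem}[Fern\'andez-Duque and Joosten]\label{main}
For every worm $A$ and ordinal $\xi$ we have $\Omega_\xi(A)=\ell^\xi o(A)$, and $\vec\Omega(A)$ is the unique $\ell$-exact sequence with $\Omega_0(A)=o(A)$. Every $\ell$-exact sequence is the omega sequence of some worm.
\end{theorem}

\begin{proof}
The functions $L^\xi$ satisfy Definition \ref{log}. Clauses 1, 3 and 4 hold by Lemma \ref{L}.1, where for Clause 4 we note that $\eta+\omega^\rho=\omega^\rho$. Clause 2 is Lemma \ref{succ}, and Clause 5 is Lemma \ref{lim}.

Any solution of the clauses agrees with $L^\xi$, by induction on $\xi$. Indeed, Clauses 1--3 settle every exponent except $\xi=\omega^\rho$ with $\rho>0$. In that case $L^\eta\alpha\leq\alpha$ for all $\eta<\xi$, so Clause 4 or 5 applies and determines the value at $\alpha$ from those at smaller arguments.

Thus $\ell^\xi=L^\xi$, that is, $\Omega_\xi(A)=\ell^\xi o(A)$. Exactness follows from Lemma \ref{L}.1. Finally, an exact $f$ satisfies $f(\xi)=\ell^\xi f(0)$, so $f=\vec\Omega(A)$ for any $A$ with $o(A)=f(0)$, and such an $A$ exists by Theorem \ref{wo}.
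\end{proof}

\subsection{Cohyperations and maximality}\label{sec:max}

An ordinal function is \emph{initial} if it maps initial segments onto initial segments. A \emph{weak cohyperation} of $\ell$ is a family of initial functions $g^\xi$ such that $g^0$ is the identity, $g^1=\ell$ and $g^{\xi+\zeta}=g^\zeta g^\xi$. By Lemmas \ref{L} and \ref{succ}, the hyperlogarithms form one. They are maximal in the following sense.

\begin{prop}\label{max}
Let $g$ be a weak cohyperation of $\ell$ with $g^\eta=\ell^\eta$ for all $\eta<\xi$. Then $g^\xi\alpha\leq\ell^\xi\alpha$ for all $\alpha$. Consequently, a weak cohyperation that dominates the hyperlogarithms pointwise is equal to them.
\end{prop}

\begin{proof}
Unless $\xi=\omega^\rho$ with $\rho>0$, the hypotheses give $g^\xi=\ell^\xi$. In the remaining case we use induction on $\alpha$. If $\ell^\eta\alpha<\alpha$ for some $\eta<\xi$, then $g^\xi\alpha=g^\xi\ell^\eta\alpha\leq\ell^\xi\ell^\eta\alpha=\ell^\xi\alpha$. Otherwise, since $g^\xi$ is initial,
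\[
g^\xi\alpha\leq\sup_{\beta<\alpha}(g^\xi\beta+1)\leq\sup_{\beta<\alpha}(\ell^\xi\beta+1)=\ell^\xi\alpha .
\]
The last assertion follows by induction on $\xi$.
\end{proof}

\begin{remark}
In \cite[Definition 8.6]{FJ12}, the cohyperation is asked to dominate every weak cohyperation at all exponents simultaneously. By Proposition \ref{max}, only the family of Definition \ref{log} could do so. Read literally, however, this asks too much. Put $g^n=\ell^n$ for finite $n$, and
\[
g^{\omega+\xi}\alpha=\ell^\xi\min\{\ell^\omega\alpha,\omega\}.
\]
These functions are initial. The law $g^{\xi+\zeta}=g^\zeta g^\xi$ is inherited from the hyperlogarithms if $\xi$ or $\zeta$ is finite. If both are infinite, then both sides vanish, since $\ell^\omega\beta=0$ for $\beta\leq\omega$. Now take $\alpha=o(\omega\up C)$ with $o(C)=\omega+1$. Then $g^{\omega+1}\alpha=\ell\omega=1$, whereas $\ell^{\omega+1}\alpha=\ell(\omega+1)=0$. So maximality has to be understood one exponent at a time, as in Proposition \ref{max}. With that reading it defines the same functions as the recursion with which \cite{FJ12} works.
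\end{remark}

\section{From global to local}

In this section we recover the statements about hyperexponentials in \cite{FJ12}. They play no role in the proof of Theorem \ref{main}.

Let $e_0(0)=0$ and $e_0(\beta)=\omega^\beta$ for $\beta>0$. For $\rho>0$, let $e_\rho$ enumerate the common fixed points of the $e_\sigma$ with $\sigma<\rho$. If $\xi$ has Cantor normal form $\omega^{\rho_1}+\dots+\omega^{\rho_n}$, the \emph{hyperexponential} $e^\xi$ is $e_{\rho_1}\cdots e_{\rho_n}$.

\begin{lemma}\label{exp}
$o(\xi\up A)=e^\xi o(A)$, and $e^\xi\beta$ is the least $\alpha$ with $\ell^\xi\alpha=\beta$.
\end{lemma}

\begin{proof}
By \eqref{shift}, the equation $E^\xi o(A)=o(\xi\up A)$ defines a strictly increasing function. Clearly $E^{\xi+\zeta}=E^\xi E^\zeta$. By \eqref{proj} and Lemma \ref{L}.2, $E^\xi\beta$ is the least $\alpha$ with $\ell^\xi\alpha=\beta$. In particular $E^1=e_0$.

It now suffices to see that, for $\rho>0$, the range of $E^{\omega^\rho}$ is the class of common fixed points of the $E^{\omega^\sigma}$ with $\sigma<\rho$. One inclusion holds because $\omega^\sigma+\omega^\rho=\omega^\rho$. Conversely, a common fixed point is fixed by $E^\eta$, and hence by $\ell^\eta$, for every $\eta<\omega^\rho$. By Lemma \ref{lim} it is $o(H)$ for some $H\in S_{\omega^\rho}$, so it lies in the range of $E^{\omega^\rho}$.
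\end{proof}

\begin{cor}[{\cite[Theorems 6.5, 6.11 and 9.2]{FJ12}}]
For every worm $A$ we have $\Omega_{\xi+1}(A)=\ell\,\Omega_\xi(A)$ and $\Omega_\xi(A)\geq e^\zeta\Omega_{\xi+\zeta}(A)$. If $\lambda$ is a limit and $\theta<\lambda$ is large enough, then
\[
\Omega_\theta(A)=e^{-\theta+\lambda}\Omega_\lambda(A)=e_{\ell\lambda}\Omega_\lambda(A).
\]
\end{cor}

\begin{proof}
The first two claims follow from exactness and Lemma \ref{exp}. For large $\theta<\lambda$ we have $h_\theta A=h_\lambda A$ and $-\theta+\lambda=\omega^{\ell\lambda}$. Then $\pi_\theta A=(-\theta+\lambda)\up\pi_\lambda A$, and we apply Lemmas \ref{rank} and \ref{exp}.
\end{proof}

\section{The well-ordering revisited}\label{sec:wo}

In this section we prove Theorem \ref{wo}, using only Lemma \ref{basic} from the preceding text. We claim no novelty here. A direct treatment is given by Fern\'andez-Duque \cite{Fer17}, whose argument for linearity we follow (see also \cite{BJ18}). Well-foundedness is shown by a minimal counterexample, in the manner of Nash-Williams \cite{NW63}.

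\paragraph{Irreflexivity.}
If $A\vdash\dia0A$, then $\glp$ proves $\neg A$ by L\"ob's rule. Rename the finitely many ordinals in this derivation by natural numbers, preserving their order. This gives a refutation of a worm that uses only finite modalities. But that fragment of $\glp$ is sound when $[n]$ is read as provability in Peano arithmetic with all true $\Pi_n$ sentences \cite{Jap88,Ign93}. Under this reading every worm is true, since each of these theories is consistent with every true sentence.

\paragraph{Linearity.}
We show that any $A,B\in S_\mu$ are $\leq_\mu$-comparable, for all $\mu$, by induction on the sum of their lengths. We may assume that they are not both empty, and that $\mu$ is the least entry occurring in either.

Suppose that $B\nvdash r_{\mu+1}A$. Then $r_{\mu+1}A=\dia\mu R$ for a shorter worm $R\in S_\mu$ with $R\not<_\mu B$. The induction hypothesis gives $B\leq_\mu R<_\mu A$. The case $A\nvdash r_{\mu+1}B$ is symmetric. In the remaining case, $h_{\mu+1}A$ and $h_{\mu+1}B$ are $\leq_{\mu+1}$-comparable by the induction hypothesis, and then so are $A$ and $B$ by Lemma \ref{basic}.2.

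Together with irreflexivity, this shows that $<$ and $<_\mu$ agree on $S_\mu$.

\paragraph{Size.}
Let $\xi$ exceed all entries of $A$. Then $\dia\xi\top\vdash\dia\xi A$, by induction on $A$ using Lemma \ref{basic}.1. Hence $A<B$ for every worm $B$ in which $\xi$ occurs. It follows that the predecessors of a worm form a set, and that the worms $\dia\xi\top$ increase strictly with $\xi$. So once $<$ is known to be well-founded, its order type is $\On$.

\paragraph{Well-foundedness.}
Call a worm \emph{bad} if it starts an infinite descending chain, and \emph{good} otherwise. The good worms are well-ordered modulo $\equiv$ and, by linearity, lie below all bad ones. The worm $\top$ is good, since $B<\top$ would give $B<B$. Any other worm is uniquely a string $H\mu R$, where $\mu$ is its least entry and $H\in S_{\mu+1}$. Call it \emph{critical} if it is bad while $H$ and $R$ are good.

Below each bad worm $A$ there is a critical one. Indeed, let $H\mu R$ be a shortest bad worm below $A$. Both $H$ and $R$ are shorter and below $A$, so they are good.

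Suppose that bad worms exist. Choose a critical $A=H\mu R$ with $\mu$ least and, subject to this, with $H$ least. Take a critical $B<A$. By the choice of $\mu$ we have $B\in S_\mu$. As $R$ is good, $R<_\mu B$, that is, $B\vdash r_{\mu+1}A$. Moreover $H\leq_{\mu+1}h_{\mu+1}B$. If $\mu$ occurs in $B$, this holds by the choice of $H$; if not, it holds because $h_{\mu+1}B=B$ is bad. Lemma \ref{basic}.2 now gives $B\vdash A$ or $B\vdash\dia{\mu+1}A$. Since $B<A$, either one yields $A<A$, a contradiction. This completes the proof of Theorem \ref{wo}.\qed

\end{document}
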